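\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\title{\bf Mean-field games of optimal stopping: existence of pure equilibria}
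\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
General existence theorems for mean-field games of optimal stopping, such as that of Possamaï and Talbi, produce randomised stopping times. We show that randomisation is needed only at time $0$. Suppose that the diffusion is non-degenerate for small times, that the criterion is a continuous quasi-concave function of the law of the stopping time and stopped position, and that the players interact through marginals involving a bounded number of dates. Then there is an equilibrium in which each player tosses one coin to decide whether to stop immediately, and otherwise follows an ordinary stopping time of their own state. No monotonicity, and no uniqueness of best responses, is assumed. The main tool is an exact purification theorem for randomised stopping times. Counterexamples show that neither the initial coin nor any of these three conditions can be removed.

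\medskip
\noindent{\bf Keywords:} mean-field games, optimal stopping, purification.
\end{abstract}

\section{Introduction}

Mean-field games, which go back to Lasry and Lions \cite{LL} and Huang, Malhamé and Caines \cite{HMC}, describe a large symmetric population through the problem of one player facing a distribution. In a game of optimal stopping this player only decides when to leave. A basic question is whether there is an equilibrium in which that decision is an ordinary, or \emph{pure}, stopping time.

Pure equilibria are known to exist in games with special structure. Carmona, Delarue and Lacker \cite{CDL} obtain them from Tarski's theorem under strategic complementarity, and Nutz \cite{Nutz} computes them in a tractable model. Bertucci \cite{Bertucci} shows that there may be no equilibrium in which everyone leaves on first reaching the stopping region, and the general theory has accordingly been built on randomised strategies. It includes the linear programming approach of Bouveret, Dumitrescu and Tankov \cite{BDT} and Dumitrescu, Leutscher and Tankov \cite{DLT}, the work of Ferrari and Pajola \cite{FP} on common noise, and the reflected forward--backward systems of Cosso, D'Andolfi and Dumitrescu \cite{CDD}. Our starting point is the paper of Possamaï and Talbi \cite{PT}. They prove that a randomised equilibrium exists for every continuous concave criterion \cite[Theorem 4.5]{PT}, whereas their theorem on pure equilibria \cite[Theorem 3.2]{PT} needs super-modularity and a suitable order on the population laws.

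Our main result, Theorem \ref{thm:main}, removes the randomisation after time $0$ from the first of these theorems, and so dispenses with the order assumptions of the second. It covers the state-dependent dynamics and rewards of \cite[Section 2.1]{PT}, with a continuous reward and a volatility that is non-degenerate for small times, as well as non-linear criteria such as probability distortions. The equilibrium is pure whenever best responses do not mix at time $0$.

The proof rests on a result about a single stopping time, Theorem \ref{thm:pur}. For a randomised stopping time $\tau$ of a non-degenerate diffusion $X$, the law of $(\tau,X_\tau)$ is attained by a pure stopping time if and only if $\P[\tau=0\,|\,X_0]\in\{0,1\}$. If $\tau$ is memoryless, one can also preserve the laws of $(\tau,X_\tau,X_{r_1},\dots,X_{r_k})$ for a given $k$ and all dates $r_1,\dots,r_k$ simultaneously.

One would like \cite[Theorem 4.5]{PT} to hold with pure stopping times and no further assumption. This is false, and Theorem \ref{thm:sharp} gives a counterexample for each restriction that we add. In particular, our existence theorem holds for interactions through $k$ dates for every finite $k$, but fails for interactions through the law of the whole path, even for Brownian motion.

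Section \ref{sec:game} states the results and compares them with earlier work. Section \ref{sec:ex} gives examples, Section \ref{sec:proofs} contains the proofs, and three auxiliary lemmas are proved in the appendix.

{\footnotesize\textbf{Notations.} We write $\cC^d$ for the space of continuous paths from $[0,T]$ to $\R^d$, and $\cP_p(E)$ for the probability measures on $E$ with a finite $p$-th moment, with the Wasserstein distance $\cW_p$. The law of $Z$ under $\P$ is $\P_Z$. For a signed measure, $\|\cdot\|$ is the total variation norm. The paths $X_{\cdot\wedge t}$ and $X_{\cdot\vee t}$ are the past and the future of $X$ at time $t$, and $\operatorname{frac}(x)$ is the fractional part of $x$.\par}

\section{The mean-field game}\label{sec:game}

\subsection{Formulation of the problem}

Fix $T>0$, $p\ge1$ and $\lambda\in\cP_p(\R^d)$. Let $\Omega\coloneqq[0,T]\times\cC^d$, with canonical element $(\tau,X)$. Throughout, the coefficients $(b,\sigma):[0,T]\times\R^d\times\cP_p(\Omega)\to\R^d\times\R^{d\times d'}$ are continuous, are $L$-Lipschitz in $x$, and satisfy
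\[
|b(t,0,m)|+|\sigma(t,0,m)|\le L(1+[m]_t),\qquad [m]_t\coloneqq\E^m\Big[\sup_{s\le t}|X_s|^p\Big]^{1/p}.
\]
This includes Lipschitz functions of the law of $X_{t\wedge\tau}$ under $m$, as in \cite{PT}. Let $\Q^m$ be the law of the solution of
\begin{equation}\label{eq:sde}
\dd X_t=b(t,X_t,m)\dd t+\sigma(t,X_t,m)\dd W_t,\qquad X_0\sim\lambda,
\end{equation}
and let $p^m_{s,t}$ be its transition kernels. The $\Q^m$-completed natural filtration $\F^X=(\cF^X_t)$ is right-continuous, by the Feller property.

\begin{definition}
The set $\cR(m)$ of \emph{strategies} consists of the $\P\in\cP_p(\Omega)$ such that $\P_X=\Q^m$ and $S_t\coloneqq\P[\tau>t\,|\,X]$ is $\cF^X_t$-measurable for every $t$. Given $J:\cP_p(\Omega)^2\to\R$, the set $\cR^\star(m)$ of \emph{best responses} consists of the maximisers of $J(\cdot,m)$ on $\cR(m)$. A \emph{mean-field equilibrium} (MFE) is an $m$ such that $m\in\cR^\star(m)$.
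\end{definition}

This is the weak formulation of \cite[Section 4]{PT}. If $X$ solves \eqref{eq:sde} in some filtration and $\tau$ is a stopping time of that filtration, the law of $(\tau,X)$ belongs to $\cR(m)$, by the Markov property. Conversely, every $\P\in\cR(m)$ arises in this way from
\begin{equation}\label{eq:rep}
\tau=\inf\{t\text{ rational}:S_t\le U\}\wedge T,
\end{equation}
where $U$ is uniform on $[0,1)$ and independent of $(X_0,W)$.

\begin{definition}
Let $\P\in\cR(m)$, and write $q_\P(X_0)\coloneqq\P[\tau=0\,|\,X]$.

$(i)$ $\P$ is \emph{pure} if $\tau=\theta(X)$, $\P$--a.s., for some $\F^X$--stopping time $\theta$. It is \emph{pure after time $0$} if this equality holds $\P$--a.s. on $\{\tau>0\}$.

$(ii)$ $\P$ \emph{randomises at time $0$} if $\lambda(0<q_\P<1)>0$.

$(iii)$ $\P$ is \emph{memoryless at $t$} if, for each $u>t$, $S_u$ is a.s. the product of $S_t$ and a Borel function of $X_{\cdot\vee t}$.
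\end{definition}

A strategy that is pure after time $0$ stops immediately with probability $q_\P(X_0)$, and otherwise stops at $\theta(X)$. It is pure if and only if it does not randomise at time $0$. A pure MFE is a strong MFE in the terminology of \cite[Section 3.2]{PT}: $\theta(X)$ is a stopping time for $(X_0,W)$, is optimal among all such stopping times, and generates the population law.

For $k\in\N$, write $\P\sim_k\P'$ if $(\tau,X_\tau,X_{r_1},\dots,X_{r_k})$ has the same law under $\P$ and $\P'$ for all $r_1,\dots,r_k\in[0,T]$. Thus $\P\sim_0\P'$ means $\nu_\P=\nu_{\P'}$, where $\nu_\P\coloneqq\P_{(\tau,X_\tau)}$.

\begin{definition}
The criterion $J$ is \emph{Markovian} if $J(\P,m)=J(\P',m)$ whenever $\P,\P'\in\cR(m)$ and $\nu_\P=\nu_{\P'}$. The interaction has \emph{order $k$} if
\[
b(\cdot,m)=b(\cdot,m'),\qquad \sigma(\cdot,m)=\sigma(\cdot,m'),\qquad J(\cdot,m)=J(\cdot,m')
\]
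whenever $m$ and $m'$ belong to a common set $\cR(\mu)$ and $m\sim_km'$.
\end{definition}

These classes are larger than they may seem. For $\P\in\cR(m)$, the strong Markov property gives
\begin{equation}\label{eq:alive}
\P[\tau>t,\,X_t\in A]=\Q^m[X_t\in A]-\int_{[0,t]\times\R^d}p^m_{s,t}(x,A)\,\nu_\P(\dd s,\dd x).
\end{equation}
Hence Markovian criteria may contain expected running rewards, and an interaction of order $0$ may involve $\nu_m$ and the whole flow of the laws of $(X_{t\wedge\tau},\1_{\{t<\tau\}})$. The reward in \cite[Section 2.1]{PT} involves the laws of $(\tau,X_{t\wedge\tau})$, which is an interaction of order $1$.

We use two non-degeneracy conditions, both concerning small times only.

\textbf{(E)} There is $t_*\in(0,T]$ such that $\sigma\sigma^\top(t,X_t,m)$ is $\Q^m$--a.s. invertible, for all $m$ and $t\in(0,t_*)$.

\textbf{(B)} For each $m$ there is $t_*\in(0,T]$ such that, for $0<s<t<t_*$, the conditional law under $\Q^m$ of $X|_{[s,t]}$ given $(X_s,X_t)$ is a.s. atomless.

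The ellipticity condition (E) implies the bridge condition (B), by Lemma \ref{lem:smooth}. As its proof shows, (B) holds whenever the transition laws have densities.

\subsection{Main results}

Continuity of $J$ always means joint continuity, which is what the proof of \cite[Theorem 4.5]{PT} uses.

\begin{theorem}\label{thm:main}
Let $J$ be continuous, Markovian, and quasi-concave in $\P$. Assume either that {\rm(E)} holds and the interaction has finite order, or that {\rm(B)} holds and the interaction has order $0$. Then there is an {\rm MFE} which is pure after time $0$. In particular, if no best response randomises at time $0$, there is a pure {\rm MFE}.
\end{theorem}

The first ingredient does not involve the criterion.

\begin{theorem}\label{thm:pur}
Assume {\rm(B)}, and let $\P\in\cR(m)$.

$(i)$ There is $\P'\in\cR(m)$, pure after time $0$, with $\nu_{\P'}=\nu_\P$. There is a pure such $\P'$ if and only if $\P$ does not randomise at time $0$.

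$(ii)$ If $\P$ is memoryless along a sequence of positive times decreasing to $0$, then for every $k\in\N$ there is $\P'\in\cR(m)$, pure after time $0$, with $\P'\sim_k\P$.
\end{theorem}

At order $0$ this applies to every equilibrium, without continuity or concavity of $J$.

\begin{corollary}\label{cor}
Assume {\rm(B)}, that $J$ is Markovian, and that the interaction has order $0$. For every {\rm MFE} $m$ there is an {\rm MFE} $m'$, pure after time $0$, with $\nu_{m'}=\nu_m$ and the same value. A pure {\rm MFE} exists if and only if some {\rm MFE} does not randomise at time $0$.
\end{corollary}

At higher orders we need an equilibrium to which Theorem \ref{thm:pur}$(ii)$ applies. The second ingredient provides one, for an arbitrary interaction.

\begin{theorem}\label{thm:markov}
Assume {\rm(E)}, and let $J$ be continuous, Markovian, and quasi-concave in $\P$. Then there is an {\rm MFE} which is memoryless at all but countably many $t\in(0,t_*)$.
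\end{theorem}

Quasi-concavity cannot be omitted, since $J(\P,m)=(\E^\P[\tau]-\E^m[\tau])^2$ has no MFE at all. The other restrictions in Theorem \ref{thm:main} are needed too.

\begin{theorem}\label{thm:sharp}
For each of the following items there is a game with the stated properties in which $J$ is continuous, and linear in $\P$.

$(i)$ $X$ is a Brownian motion with any given initial law, $J$ is Markovian, the interaction has order $0$, and no {\rm MFE} is pure.

$(ii)$ $X$ is a Brownian motion, $J$ is Markovian, and no {\rm MFE} is pure after time $0$.

$(iii)$ $X$ is a Brownian motion, the interaction has order $0$, and no {\rm MFE} is pure after time $0$.

$(iv)$ $b$ and $\sigma$ are smooth and independent of $m$, $J$ is Markovian, the interaction has order $0$, and no {\rm MFE} is pure after time $0$.

$(v)$ {\rm(B)} holds, $J$ is Markovian, the interaction has order $1$, and no {\rm MFE} is pure after time $0$.
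\end{theorem}

\subsection{Comparison with the literature}

The existence results for pure equilibria in \cite[Theorem 3.5]{CDL}, \cite[Theorem 3.2]{PT} and \cite{FP} rely on monotonicity, and \cite{BDT} gives a criterion for a relaxed equilibrium to be pure. Some of these works allow common noise or path-dependent rewards, which we do not cover. In the Markovian setting, Theorem \ref{thm:main} needs no monotonicity and allows players to be indifferent on arbitrary sets at positive times. This is consistent with the non-existence example of \cite{Bertucci}, because our stopping times depend on the path; see Section \ref{sec:target}. The interactions in \cite{BDT,CDD} have order $0$. The proof of Theorem \ref{thm:pur} uses only (B), the Markov property and the right-continuity of $\F^X$, so Corollary \ref{cor} also holds for Lipschitz coefficients that are merely measurable in time, such as those of \cite{CDD}.

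Classical purification, after Dvoretzky, Wald and Wolfowitz \cite{DWW}, preserves finitely many integrals. With a continuum of actions, atomless games may have no pure equilibrium \cite{RSY}. For stopping times, the density of pure strategies is proved in \cite{CDL,BL} and \cite[Proposition A.2]{PT}, and it yields only approximate equilibria. Dudley and Gutmann \cite{DG} and Anulova \cite{Anulova} realise exactly a prescribed law of $\tau$ alone.

The result closest to Theorem \ref{thm:pur} is due to Beiglböck, Nutz and Stebegg \cite[Section 3]{BNS}. They use an initial piece of a Brownian path as a randomisation device, and replicate exactly a randomised stopping time that waits until this piece is complete, for rewards that ignore it. They also point out the obstruction caused by Blumenthal's law at time $0$. We borrow their idea; a related use of the filtration appears in \cite{SST}. Two new difficulties arise here. There may be no initial piece that all players survive, as with an independent exponential time. Moreover, for $k\ge1$ there is no piece that the marginals ignore. We handle the first with infinitely many pieces accumulating at $0$, and the second by adding $k+1$ uniform variables modulo $1$, as in additive secret sharing.

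The closedness of memoryless strategies used for Theorem \ref{thm:markov} is in the spirit of Baxter, Chacon and Jain \cite{BCJ} and Baxter, Dal Maso and Mosco \cite{BDM}. Markovian randomised equilibria of two-player games are constructed in \cite{CS,DGM}, and the Markovisation of randomised stopping times is studied by Sokolov \cite{Sokolov}.

\section{Examples}\label{sec:ex}

\subsection{Expected rewards}

Let $f$ and $g$ be bounded and continuous, and
\[
J(\P,m)\coloneqq\E^\P\bigg[\int_0^\tau f(s,X_s,m)\dd s+g(\tau,X_\tau,m)\bigg].
\]
This criterion is continuous, linear in $\P$, and Markovian by \eqref{eq:alive}. Suppose that, for each $m$ and $\lambda$-a.e. $x$, there is a rational $t>0$ with
\begin{equation}\label{eq:wait}
\E^{\Q^m}\bigg[\int_0^tf(s,X_s,m)\dd s+g(t,X_t,m)\,\bigg|\,X_0=x\bigg]>g(0,x,m).
\end{equation}
Then no best response stops at time $0$, since moving that mass to $t=t(X_0)$ is a strict improvement. Under (E), every such game with an interaction of finite order therefore has a pure MFE.

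Condition \eqref{eq:wait} holds if $g=0$ and $f(0,\cdot,m)>0$, $\lambda$-a.e. This covers games of exit under competition in which firms are initially profitable. If $g$ is Lipschitz in $x$ and $\frac12$-Hölder in $t$, then \eqref{eq:wait} holds after adding $\e t^{1/4}$ to $g$, for any $\e>0$, because $\E[|X_t-x|\,|\,X_0=x]=O(\sqrt t)$. An arbitrarily small uniform perturbation of such a reward thus has an exact pure equilibrium.

\subsection{Non-linear criteria}

Let $g\ge0$ be bounded and continuous, and let $\varphi$ be continuous and concave with $\varphi(0)=0$. The criteria of \cite[Sections 5.1 and 5.2]{PT},
\[
\varphi\big(\E^\P[g(\tau,X_\tau,m)]\big)\qquad\text{and}\qquad\int_0^\infty\varphi\big(\P[g(\tau,X_\tau,m)\ge x]\big)\dd x,
\]
are continuous, Markovian and concave in $\P$. If $\varphi$ is strictly increasing and $g(0,\cdot)=0<g(T,\cdot)$, no best response stops at time $0$. Under (E) and an interaction of finite order, there is then a pure MFE.

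\subsection{Games with a prescribed equilibrium}\label{sec:target}

\begin{lemma}\label{lem:target}
Let $m\mapsto\P^m\in\cR(m)$ be continuous, and set
\[
J(\P,m)\coloneqq\iint e^{-|z-z'|^2}\,(\nu_{\P^m}-\nu_m)(\dd z')\,\nu_\P(\dd z).
\]
Then $J$ is continuous, Markovian and linear in $\P$, and $m\in\cR(m)$ is an {\rm MFE} if and only if $\nu_m=\nu_{\P^m}$.
\end{lemma}
\begin{proof}
The first assertions are clear. With $\eta\coloneqq\nu_{\P^m}-\nu_m$, we have $J(\P^m,m)-J(m,m)=\iint e^{-|z-z'|^2}\eta(\dd z)\eta(\dd z')$. This is positive unless $\eta=0$, since the Gaussian kernel has a positive Fourier transform. If $\eta=0$, then $J(\cdot,m)=0$ and every strategy is optimal.
\end{proof}

For instance, let $X$ be a Brownian motion, and let $\P^m$ be, for every $m$, the law of $(\mathbf e\wedge T,X)$, where $\mathbf e$ is an independent exponential time. Corollary \ref{cor} gives a pure MFE. However, no MFE is the entry time of $(t,X_t)$ into a closed set $D$, capped at $T$. Indeed, $D$ would contain the support of the restriction of $\nu_{\P^m}$ to $\{t<T\}$. This support is $[0,T]\times\R^d$, which would force $\tau=0$.

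\section{Proofs of the main results}\label{sec:proofs}

For $\P\in\cR(m)$ and $t<u$, set
\[
S^t_u\coloneqq\P[\tau>u\,|\,\tau>t,\,X_{\cdot\vee t}],
\]
with $S^t_u\coloneqq0$ if $\P[\tau>t]=0$. Then $\P$ is memoryless at $t$ if and only if $S_u=S_tS^t_u$ a.s. for all $u>t$.

We can always choose $S^t_u$ to be a Borel function of $X|_{[t,u]}$. To see this, let $G\coloneqq\P[\tau>u\,|\,\tau>t,X|_{[t,u]}]$, and let $F$ be a bounded function of $X_{\cdot\vee t}$. By the Markov property, $\bar F\coloneqq\E[F\,|\,\cF^X_u]$ is a function of $X|_{[t,u]}$. Hence $\E[S_uF]=\E[S_u\bar F]=\E[S_tG\bar F]=\E[S_tGF]$, so that $G$ is a version of $S^t_u$.

\subsection{Proof of Theorem \ref{thm:pur}}

We treat both parts together, taking $k=0$ in case $(i)$. Choose $t_*>t_0>t_1>\cdots$ decreasing to $0$, with $\P$ memoryless at each $t_n$ in case $(ii)$. Put $t_{-1}\coloneqq T$, $B_n\coloneqq[t_n,t_{n-1}]$ and $X^n\coloneqq X|_{B_n}$ for $n\ge0$. We enlarge $(\Omega,\P)$ so that it carries independent uniform variables, independent of $(\tau,X)$.

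\medskip
\textbf{Step $1$. A stopping rule on each block.} Let $D_n$ consist of $t_{n-1}$ and the rationals in $(t_n,t_{n-1})$. For $t\in D_n$, write $S^{t_n}_t=f_{n,t}(X^n)$, where $f_{n,t}$ is Borel, takes values in $[0,1]$, and depends only on the path on $[t_n,t]$. Take $f_{0,T}=0$. For $u\in[0,1)$ define
\[
\rho_n(x,u)\coloneqq\inf\{t\in D_n:f_{n,t}(x)\le u\}\in B_n\cup\{\infty\},
\]
so that $\rho_0\le T$. Let $\tau^{[n]}$ equal $\tau$ if $\tau\le t_{n-1}$, and $\infty$ otherwise. The map $\rho_n(X^n,\cdot)$ is the inverse of the conditional survival function of $\tau^{[n]}$. Thus, for an independent uniform $V$,
\begin{equation}\label{eq:local}
\big(X^n,\rho_n(X^n,V)\big)\text{ and }\big(X^n,\tau^{[n]}\big)\text{ have the same law on }\{\tau>t_n\}.
\end{equation}
In case $(ii)$, \eqref{eq:local} holds with the whole path $X$ as first component.

\medskip
\textbf{Step $2$. Independent randomisation.} Fix $N$ and independent uniform variables $V_0,\dots,V_N$. Let $\bar\tau^N\coloneqq\tau$ on $\{\tau\le t_N\}$, and $\bar\tau^N\coloneqq\min_{n\le N}\rho_n(X^n,V_n)$ otherwise. We claim that
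\begin{equation}\label{eq:bar}
\P_{(\bar\tau^N,X)}\sim_k\P.
\end{equation}
For $n\le N$, let $A_n\coloneqq\{\tau>t_N\}\cap\{\rho_j(X^j,V_j)=\infty\text{ for }n<j\le N\}$. Suppose that
\[
\P[A_n,\,X_{t_n}\in\cdot]=\P[\tau>t_n,\,X_{t_n}\in\cdot],
\]
which is true for $n=N$. The conditional probabilities of both events given $X$ are $\cF^X_{t_n}$-measurable. By the Markov property, the equality therefore holds with $X^n$ in place of $X_{t_n}$. By \eqref{eq:local}, the law of $(X^n,\rho_n(X^n,V_n))$ on $A_n$ is then that of $(X^n,\tau^{[n]})$ on $\{\tau>t_n\}$. This gives the induction hypothesis for $n-1$. It also shows that the mass stopped by $\rho_n$ has the space--time distribution of $(\tau,X_\tau)$ on $\{t_n<\tau\le t_{n-1}\}$. Summing over $n$ proves \eqref{eq:bar} for $k=0$.

In case $(ii)$, the same induction with the whole path gives $\P[A_n\,|\,X]=S_{t_n}$ and $\P_{(\bar\tau^N,X)}=\P$.

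\medskip
\textbf{Step $3$. Definition of the pure stopping time.} Put $\ell\coloneqq k+1$, $G_0\coloneqq\{0\}$, and $G_j\coloneqq\{(j-1)\ell+1,\dots,j\ell\}$ for $j\ge1$. With $s_j\coloneqq t_{j\ell}$ and $s_{-1}\coloneqq T$, the blocks indexed by $G_j$ tile $[s_j,s_{j-1}]$. Choose Borel maps $e_n:[0,1)\to[0,1)$ that are independent and uniform under Lebesgue measure, and set
\[
R_j(X,u)\coloneqq\min_{n\in G_j}\rho_n\big(X^n,e_n(u)\big).
\]
For $n\ge1$, let $\beta_n(y,z;\cdot)$ be the conditional law of $X^n$ given that its endpoints are $(y,z)$. Set
\[
w_n(x)\coloneqq\operatorname{Leb}\{u:\rho_n(x,u)=\infty\},\qquad\bar w_n(y,z)\coloneqq\int w_n(x)\,\beta_n(y,z;\dd x).
\]
Fix a Borel injection $\iota_n$ of $C(B_n;\R^d)$ into $\R$. For a path $x$ with endpoints $(y,z)$, define
\[
v_n(x)\coloneqq\frac1{\bar w_n(y,z)}\int\1_{\{\iota_n(x')\le\iota_n(x)\}}w_n(x')\,\beta_n(y,z;\dd x'),
\]
with $v_n(x)\coloneqq0$ if $\bar w_n(y,z)=0$. By (B), the measure $w_n\beta_n(y,z;\cdot)$ is atomless for almost all endpoints, so $v_n$ is uniform under its normalisation. Hence, for almost all endpoints, all $c\in\R$ and all bounded Borel $h$,
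\begin{equation}\label{eq:share}
\int h\big(\operatorname{frac}(c+v_n(x))\big)w_n(x)\,\beta_n(y,z;\dd x)=\bar w_n(y,z)\int_0^1h(u)\dd u.
\end{equation}
We now run each group of blocks with a number read from the group that precedes it in time:
\[
K_j\coloneqq\operatorname{frac}\bigg(\sum_{n\in G_{j+1}}v_n(X^n)\bigg),\qquad\theta_j\coloneqq R_j(X,K_j),\qquad\theta\coloneqq\inf_{j\ge0}\theta_j.
\]
These are Borel functions of $X$, defined on every path. As $K_j$ is $\cF^X_{s_j}$-measurable and $\theta_j\ge s_j$, we have $\{\theta<t\}\in\cF^X_t$ for all $t$. Thus $\theta$ is an $\F^X$--stopping time, and $\theta\le\theta_0\le T$.

\medskip
\textbf{Step $4$. Replacing the uniform variables one at a time.} Fix $N\ge1$ and independent uniform variables $U_0,\dots,U_N$. For $0\le i\le N$, let $\tau^{N,i}\coloneqq\tau$ on $\{\tau\le s_N\}$, and otherwise
\[
\tau^{N,i}\coloneqq\min_{i\le j\le N}R_j(X,U_j)\wedge\min_{j<i}\theta_j.
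\]
The pair $(\tau^{N,0},X)$ has the law of $(\bar\tau^{N\ell},X)$. We show that, for $i<N$,
\begin{equation}\label{eq:swap}
\P_{(\tau^{N,i},X)}\sim_k\P_{(\tau^{N,i+1},X)}.
\end{equation}
Let $A\coloneqq\{\tau>s_N\}\cap\{R_j(X,U_j)=\infty\text{ for }i<j\le N\}$. The two times coincide outside $A$. On $A$ they equal $H(U_i)$ and $H(K_i)$ respectively, where
\[
H(u)\coloneqq R_i(X,u)\wedge\min_{j<i}\theta_j\in[s_i,T]
\]
depends on $X$ only through $X|_{[s_i,T]}$.

Fix $r_1,\dots,r_k$. Since $G_{i+1}$ has $k+1$ elements, there is $n\in G_{i+1}$ such that the interior of $B_n$ contains none of these dates. Note that $B_n\subset[s_N,s_i]$. Let $Y$ be the restriction of $X$ to the complement of the interior of $B_n$. Any bounded Borel function of $(H(u),X_{H(u)},X_{r_1},\dots,X_{r_k})$ can be written $F(Y,u)$. Moreover, for suitable Borel functions $a$ and $c$,
\[
\P[A\,|\,X]=S_{s_N}\prod_{j=i+1}^N\prod_{n'\in G_j}w_{n'}(X^{n'})=a(Y)\,w_n(X^n),\qquad K_i=\operatorname{frac}\big(c(Y)+v_n(X^n)\big).
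\]
By the Markov property, the conditional law of $X^n$ given $Y$ is $\beta_n(X_{t_n},X_{t_{n-1}};\cdot)$. Therefore \eqref{eq:share} yields
\[
\E[\1_AF(Y,K_i)]=\E\bigg[a(Y)\,\bar w_n(X_{t_n},X_{t_{n-1}})\int_0^1F(Y,u)\dd u\bigg]=\E[\1_AF(Y,U_i)].
\]
This proves \eqref{eq:swap}. Together with \eqref{eq:bar}, it shows that $\tau^N\coloneqq\tau^{N,N}$ satisfies
\begin{equation}\label{eq:N}
\P_{(\tau^N,X)}\sim_k\P.
\end{equation}

\textbf{Step $5$. Letting the starting time go to $0$.} Let $\tau'\coloneqq\theta\1_{\{\tau>0\}}$ and $\e_N\coloneqq\P[0<\tau\le s_{N-1}]$, so that $\e_N\to0$. For $N'>N$,
\[
\{\tau>0\}\cap\{\theta_j<\infty\text{ for some }N\le j<N'\}\subset\{0<\tau^{N'}\le s_{N-1}\}.
\]
By \eqref{eq:N}, the right-hand side has probability $\e_N$. Letting $N'\to\infty$, we obtain
\[
\P[\tau>0,\ \theta_j<\infty\text{ for some }j\ge N]\le\e_N.
\]
Outside this last event and the event $\{0<\tau^N\le s_{N-1}\}$, either $\tau=\tau^N=\tau'=0$, or $\tau^N=\min_{j<N}\theta_j=\tau'$. Thus $\P[\tau'\ne\tau^N]\le2\e_N$, and \eqref{eq:N} gives $\P'\coloneqq\P_{(\tau',X)}\sim_k\P$. Since $\P[\tau'>t\,|\,X]=(1-q_\P(X_0))\1_{\{\theta>t\}}$, the law $\P'$ belongs to $\cR(m)$. It is pure after time $0$ by construction.

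Finally, $\nu_\P(\{0\}\times\dd x)=q_\P(x)\lambda(\dd x)$, so $\nu_\P$ determines $q_\P$. If $q_\P\in\{0,1\}$, $\lambda$-a.e., then $\P'$ is pure. Conversely, a pure strategy has $q(X_0)=\1_{\{\theta=0\}}\in\{0,1\}$. \qed

\subsection{Proof of Theorem \ref{thm:markov}}

Memoryless strategies do not form a convex set, so we combine the best-response map with a projection onto them. For $\P\in\cR(m)$, let $M_t\P$ be the law obtained by keeping $X$, keeping $\tau$ if $\tau\le t$, and otherwise drawing $\tau$ afresh from $\P[\tau\in\cdot\,|\,\tau>t,X_{\cdot\vee t}]$. Its survival function is $S_u$ for $u\le t$, and $S_tS^t_u$ for $u>t$. The following properties are immediate from these two descriptions:

$(a)$ $M_t\P\in\cR(m)$ and $\nu_{M_t\P}=\nu_\P$;

$(b)$ $M_t\P$ is memoryless at $t$, and $\P$ is memoryless at $t$ if and only if $M_t\P=\P$;

$(c)$ if $\P$ is memoryless at $s<t$, so is $M_t\P$.

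\begin{lemma}\label{lem:cont}
Assume {\rm(E)}. Let $m_n\to m$ and $t_n\to t\in(0,t_*)$, and let $\P_n\in\cR(m_n)$ converge weakly to $\P\in\cR(m)$, with $\P[\tau=t]=0$. Then $M_{t_n}\P_n\to M_t\P$ weakly.
\end{lemma}
\begin{proof}
For a continuous $\phi:\cC^d\to[0,1]$, let
\[
\alpha_n^\phi(\dd y)\coloneqq\E^{\P_n}\big[\phi(X_{\cdot\wedge t_n});\ \tau>t_n,\ X_{t_n}\in\dd y\big],
\]
and define $\alpha^\phi$ in the same way from $\P$ and $t$. We first show that $\|\alpha^\phi_n-\alpha^\phi\|\to0$.

Take $s\in(0,t)$ with $\P[\tau=s]=0$, and put $Z\coloneqq\phi(X_{\cdot\wedge s})\1_{\{\tau>s\}}$. The measures $\E^{\P_n}[Z;X_{t_n}\in\cdot]$ converge weakly to $\E^\P[Z;X_t\in\cdot]$. By the Markov property they have the form $\zeta_np^{m_n}_{s,t_n}$ with $0\le\zeta_n\le\Q^{m_n}_{X_s}$, so they converge in total variation by Lemma \ref{lem:smooth}$(ii)$. Consequently
\[
\limsup_{n\to\infty}\|\alpha^\phi_n-\alpha^\phi\|\le2\,\E^\P\big|\phi(X_{\cdot\wedge t})\1_{\{\tau>t\}}-Z\big|.
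\]
The right-hand side tends to $0$ as $s\uparrow t$, because $\P[\tau=t]=0$.

Now let $\psi:\Omega\to[0,1]$ be continuous, let $h_n(y)\coloneqq\E^{\P_n}[\psi(\tau,X_{\cdot\vee t_n})\,|\,\tau>t_n,X_{t_n}=y]$, and define $h$ similarly. By the definition of $M_{t_n}$ and the Markov property,
\[
\E^{M_{t_n}\P_n}\big[\phi(X_{\cdot\wedge t_n})\psi(\tau,X_{\cdot\vee t_n});\ \tau>t_n\big]=\int h_n\,\dd\alpha^\phi_n.
\]
Given $\eta>0$, since $\alpha^\phi\le\alpha^1$, there is a bounded continuous $f$ with $\|\alpha^\phi-f\alpha^1\|<\eta$. Then $\|\alpha^\phi_n-f\alpha^1_n\|<\eta$ for large $n$, while
\[
\int h_nf\,\dd\alpha^1_n=\E^{\P_n}\big[f(X_{t_n})\psi(\tau,X_{\cdot\vee t_n});\ \tau>t_n\big]\longrightarrow\int hf\,\dd\alpha^1.
\]
Hence $\int h_n\dd\alpha^\phi_n\to\int h\,\dd\alpha^\phi$. Products of bounded continuous functions determine weak convergence on a product of Polish spaces, and $X$ is a continuous function of its past and future. The restrictions of $M_{t_n}\P_n$ to $\{\tau>t_n\}$ therefore converge to that of $M_t\P$ to $\{\tau>t\}$. On $\{\tau\le t_n\}$, the measure $M_{t_n}\P_n$ agrees with $\P_n$, and these restrictions converge as well.
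\end{proof}

Let $\cK$ be the compact convex set of Lemma \ref{lem:K}. Weak convergence and $\cW_p$-convergence agree on $\cK$.

\medskip
\textbf{Step $1$. A game with finitely many stopping dates.} For $n\ge1$, let
\[
\Pi_n\coloneqq\{iT/n:0\le i\le n\},\qquad\Gamma_n\coloneqq\{(i+\tfrac12)T/n:0\le i<n\}\cap(0,t_*).
\]
Let $\cR_n(m)\coloneqq\{\P\in\cR(m):\P[\tau\in\Pi_n]=1\}$, and let $\cR_n^\star(m)$ be the set of maximisers of $J(\cdot,m)$ on $\cR_n(m)$. By Lemma \ref{lem:K}, $\cR_n$ is a continuous correspondence on $\cK$ with non-empty compact convex values. By Berge's theorem and quasi-concavity, $\cR_n^\star$ has a closed graph and non-empty convex values.

Let $M^n$ apply the maps $M_s$, $s\in\Gamma_n$, successively in increasing order of $s$. It is defined on $\cK_n\coloneqq\bigcup_{m\in\cK}\cR_n(m)$, which is a closed subset of $\cK$ by Lemma \ref{lem:K}$(ii)$. It is continuous there. Indeed, if $\P_j\in\cR_n(m_j)$ converges, we may pass to a subsequence along which $m_j$ converges, and apply Lemma \ref{lem:cont} repeatedly, since $\Gamma_n\cap\Pi_n=\varnothing$.

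By Dugundji's theorem \cite{Dugundji}, a continuous map from a closed subset of a metric space into a convex subset of a locally convex space extends continuously to the whole space, with values in the same convex set. So $M^n$ has a continuous extension $\tilde M^n:\cK\to\cK$. The correspondence $\P\mapsto\cR_n^\star(\tilde M^n\P)$ on $\cK$ has a closed graph and non-empty convex values. It therefore has a fixed point $\P_n$, by the Kakutani--Fan--Glicksberg theorem \cite{Fan}.

As $\P_n\in\cK_n$, we have $m_n\coloneqq\tilde M^n\P_n=M^n\P_n$. By $(a)$, $m_n\in\cR_n(m_n)$ and $\nu_{m_n}=\nu_{\P_n}$. Since $J$ is Markovian, $m_n\in\cR_n^\star(m_n)$. By $(b)$ and $(c)$, $m_n$ is memoryless at every point of $\Gamma_n$.

\medskip
\textbf{Step $2$. Passage to the limit.} Along a subsequence, $m_n\to m$ in $\cK$, and $m\in\cR(m)$ by Lemma \ref{lem:K}$(ii)$. Let $\P\in\cR(m)$. Rounding $\tau$ up to $\Pi_n$ in Lemma \ref{lem:K}$(iii)$ gives $\P'_n\in\cR_n(m_n)$ converging to $\P$. Thus
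\[
J(m,m)=\lim_nJ(m_n,m_n)\ge\lim_nJ(\P'_n,m_n)=J(\P,m),
\]
and $m$ is an MFE. If $t\in(0,t_*)$ and $m[\tau=t]=0$, choose $t_n\in\Gamma_n$ converging to $t$. Lemma \ref{lem:cont} gives $M_tm=\lim_nM_{t_n}m_n=\lim_nm_n=m$, so $m$ is memoryless at $t$. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}

Suppose that $J$ is Markovian and that the interaction has order $k$. Let $m$ be an MFE, and let $m'\in\cR(m)$ satisfy $m'\sim_km$. Then $\cR(m')=\cR(m)$, $J(\cdot,m')=J(\cdot,m)$ and $J(m',m)=J(m,m)$. Hence $m'$ is an MFE with the same value. With Theorem \ref{thm:pur}$(i)$, this proves Corollary \ref{cor}.

Under (E), take $m$ from Theorem \ref{thm:markov} and $m'$ from Theorem \ref{thm:pur}$(ii)$. This proves the first case of Theorem \ref{thm:main}. In the second case, Lemma \ref{lem:K} and Berge's theorem show that $\cR^\star$ has a closed graph and non-empty convex values on $\cK$. It has a fixed point, as in \cite[Section 6.1]{PT}, and Corollary \ref{cor} applies. In both cases $m'$ is a best response, so it is pure if no best response randomises at time $0$. \qed

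\subsection{Proof of Theorem \ref{thm:sharp}}

Take $T=3$. A \emph{coin between} two stopping times is the strategy that chooses one of them by a fair coin independent of $X$. In $(ii)$--$(v)$, $W$ is a real Brownian motion started at $0$, and every MFE will satisfy $\tau\ge1$. It then suffices to show that $\{\tau=1\}$ is not a.s. equal to an event of $\cF^W_1$.

\medskip
$(i)$ Use Lemma \ref{lem:target}, with $\P^m$ the coin between $0$ and $T$. Every MFE has $q_m=1/2$, so none is pure.

\medskip
$(ii)$ Let $X=W$, and let $\P^{(0)}$ be the coin between $1$ and $2$. For $a>0$, let $\P^{(a)}$ stop at $1$ if $\sin(X_1/a)>0$, and at $2$ otherwise. The map $a\mapsto\P^{(a)}$ is continuous on $[0,\infty)$; at $a=0$ this is the Riemann--Lebesgue lemma for periodic functions. Let $r(m)$ be the $\cW_p$-distance between the laws of $(\tau,X_{\cdot\wedge\tau})$ under $m$ and under $\P^{(0)}$. The function
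\[
\omega(a)\coloneqq a+\max_{a'\le a}r(\P^{(a')})
\]
is a homeomorphism of $[0,\infty)$. Use Lemma \ref{lem:target} with $\P^m\coloneqq\P^{(a(m))}$, where $a(m)\coloneqq\omega^{-1}(r(m))$.

Let $m$ be an MFE, and suppose that $a=a(m)>0$. From $\nu_m=\nu_{\P^{(a)}}$ we get $\tau\in\{1,2\}$ and $\{\tau=1\}\subset\{\sin(X_1/a)>0\}$, $m$--a.s., and these two events have the same probability. Hence $m=\P^{(a)}$, and $r(m)=\omega(a)>r(\P^{(a)})=r(m)$, which is absurd. So $r(m)=0$, and $\{\tau=1\}$ has probability $1/2$ and is independent of $\cF^W_1$.

\medskip
$(iii)$ Let $X=W$, and let $Y\coloneqq\int_0^1f^\infty(t,W_t)\dd t\in[0,1]$ be given by Lemma \ref{lem:code} with $\eta=1/4$. Let $\P^*$ be the coin between $1$ and $2+Y$. The penalty $c(t,X)\coloneqq|t-1|\wedge|t-2-Y|$ is bounded and continuous. It is also non-anticipative, as it equals $1-t$ for $t\le1$. Set
\[
J(\P,m)\coloneqq\E^\P\bigg[-c(\tau,X)+\int e^{-(\tau-s)^2}(\P^*_\tau-m_\tau)(\dd s)\bigg].
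\]
Comparing $m$ with $\P^*$ as in Lemma \ref{lem:target}, we see that an MFE satisfies $\E^m[c(\tau,X)]=0$ and $m_\tau=\P^*_\tau$. Thus $\tau\in\{1,2+Y\}$, and for every Borel $A\subset[0,1]$,
\[
m[\tau\ne1,\,Y\in A]=m[\tau-2\in A]=\tfrac12\,m[Y\in A].
\]
So $\{\tau=1\}$ has probability $1/2$ and is independent of $Y$. By Lemma \ref{lem:code}, it is not in $\cF^W_1$.

\medskip
$(iv)$ With the same $f^\infty$, let $X_t\coloneqq(W_t,\int_0^tf^\infty(s,W_s)\dd s)$. Use Lemma \ref{lem:target}, with $\P^m$ the coin between $1$ and $2$. Under any MFE, $\{\tau=1\}$ has probability $1/2$ and is independent of $X_1=(W_1,Y)$. We conclude again by Lemma \ref{lem:code}.

\medskip
$(v)$ For $n\ge1$, let $g_n$ be the function $f^n$ of Lemma \ref{lem:code} for $\eta=1/n$, multiplied by a positive constant so that $\|g_n\|_{C^1}\le1/n$. Put $F_0\coloneqq0$ and, for $a>0$,
\[
F_a\coloneqq\bigg(\sum_{n\text{ even}}\big(1-|n-1/a|\big)^+g_n,\ \sum_{n\text{ odd}}\big(1-|n-1/a|\big)^+g_n\bigg),\qquad Y^a_t\coloneqq\int_0^tF_a(s,W_s)\dd s.
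\]
The map $a\mapsto F_a$ is continuous in $C^1$ on $[0,\infty)$. Each $F_a$ vanishes for $t\ge1$ and for $t$ near $0$, so $X=(W,Y^a)$ satisfies (B). For small $a>0$, one coordinate of $F_a$ is a positive multiple of a single $g_n$ with $n>1/a-1$. By Lemma \ref{lem:code} and martingale convergence,
\begin{equation}\label{eq:reveal}
\E[G\,|\,Y^a_1]\longrightarrow G\quad\text{in }L^1\text{ as }a\downarrow0,\text{ for every bounded $\cF^W_1$-measurable }G.
\end{equation}
Let $Z$ be an injective Borel function of $W|_{[0,1]}$ with values in $[0,1]$, and let $\P^{(a)}$ be the coin between $1$ and $2+Z$ for $X=(W,Y^a)$. Define
\[
r(m)\coloneqq\int_0^1\cW_p\big(m_{(\tau,W_s)},\P^{(0)}_{(\tau,W_s)}\big)\dd s,
\]
where $W$ denotes the first coordinate of $X$. Let $\varrho(a)$ be the supremum of $r(\P)$ over the strategies $\P$ for $(W,Y^a)$ such that $\nu_\P=\nu_{\P^{(a)}}$. All of them give $(\tau,Y^a_1)$ the same law. By \eqref{eq:reveal}, along any sequence of such strategies with $a\downarrow0$, the law of $(\tau,W|_{[0,1]})$ converges to its law under $\P^{(0)}$. Thus $\varrho(0+)=0$. As $\varrho$ is bounded, there is a homeomorphism $\omega$ of $[0,\infty)$ with $\omega>\varrho$ on $(0,\infty)$.

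Put $a(m)\coloneqq\omega^{-1}(r(m))$, take the dynamics $(W,Y^{a(m)})$, and use Lemma \ref{lem:target} with $\P^m\coloneqq\P^{(a(m))}$. This interaction has order $1$. An MFE with $a=a(m)>0$ would satisfy $r(m)\le\varrho(a)<\omega(a)=r(m)$. Hence $r(m)=0$, and $(\tau,W_s)$ has the same law under $m$ and $\P^{(0)}$ for every $s\in[0,1]$.

Under $\P^{(0)}$, on $\{\tau\ne1\}$, $W_s$ is the value at $s$ of the path coded by $\tau-2$. The same then holds under $m$ for all rational $s\in[0,1]$, so $\tau\in\{1,2+Z\}$, $m$--a.s. As in $(iii)$, $\{\tau=1\}$ has probability $1/2$ and is independent of $Z$, which generates $\cF^W_1$. \qed

\appendix
\section{Technical lemmata}

\subsection{Compactness and hemicontinuity}

The following is a version of \cite[Proposition A.1 and Lemma A.3]{PT} for unbounded coefficients.

\begin{lemma}\label{lem:K}
$(i)$ There is a non-empty compact convex set $\cK\subset\cP_p(\Omega)$ such that, for $m\in\cK$, $\cR(m)$ is a non-empty convex subset of $\cK$.

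$(ii)$ The graph of $\cR$ over $\cK$ is closed.

$(iii)$ Let $m_n\to m$ in $\cK$ and $\P\in\cR(m)$. Let $\pi_n:[0,T]\to[0,T]$ be Borel maps with $\pi_n(t)\ge t$, converging uniformly to the identity. Then there are $\P_n\in\cR(m_n)$ with $\P_n\to\P$ and $(\P_n)_\tau=\P_{\pi_n(\tau)}$.
\end{lemma}
\begin{proof}
$(i)$ Let $p'\coloneqq p\vee2$. The Burkholder--Davis--Gundy and Grönwall inequalities, applied conditionally on $X_0$, give a constant $C$ such that
\[
[\P]_t^{p'}\le C\bigg(1+\int_0^t[m]_s^{p'}\dd s\bigg)\qquad\text{for all }m\text{ and }\P\in\cR(m).
\]
So $\cR$ maps the closed convex set $\cK_0\coloneqq\{m:[m]_t^{p'}\le Ce^{Ct}\text{ for all }t\}$ into itself. For $m\in\cK_0$ the coefficients have uniform linear growth. Given $X_0$, all moments of $\sup_t|X_t|/(1+|X_0|)$ are then uniformly bounded, and Kolmogorov's tightness criterion applies on $\{|X_0|\le R\}$. Hence $\bigcup_{m\in\cK_0}\cR(m)$ is tight and $p$-uniformly integrable. Both properties pass to its closed convex hull $\cK\subset\cK_0$, which is therefore compact. It is clear from the definition that $\cR(m)$ is non-empty and convex.

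$(ii)$ For a bounded continuous $F$ on $\cC^d$, let $F^m_t(x)$ be the expectation of $F$ when $x|_{[0,t]}$ is continued according to \eqref{eq:sde}. By the stability of Lipschitz equations, $\Q^m$ is continuous in $m$, and $F^m_t(x)$ is continuous in $(m,x)$. Since $\F^X$ is right-continuous, a law $\P$ with $\P_X=\Q^m$ belongs to $\cR(m)$ if and only if
\[
\E^\P\big[\psi(\tau)(F-F^m_t)(X)\big]=0
\]
for all such $F$, all $t$, and all continuous $\psi$ vanishing on $[t,T]$. These conditions are closed in $(m,\P)$.

$(iii)$ Realise $\P$ by \eqref{eq:rep}, and let $X^{(n)}$ solve \eqref{eq:sde} with parameter $m_n$ and the same $(X_0,W)$. Then $X^{(n)}\to X$ uniformly in probability, and $\pi_n(\tau)$ is a stopping time of the augmented filtration of $(X_0,U,W)$. Take for $\P_n$ the law of $(\pi_n(\tau),X^{(n)})$.
\end{proof}

\subsection{Regularity of the transition laws}

The next proof uses the one-step approximation of Fournier and Printems \cite{FoP} and Debussche and Romito \cite{DR}.

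\begin{lemma}\label{lem:smooth}
Assume {\rm(E)}. Then

$(i)$ {\rm(B)} holds;

$(ii)$ if $m_n\to m$, $t_n\to t$, $0\le s<t<t_*$ and $0\le\zeta_n\le\Q^{m_n}_{X_s}$, and if $\mu_n\coloneqq\zeta_np^{m_n}_{s,t_n}$ converges weakly, then it converges in total variation.
\end{lemma}
\begin{proof}
\textbf{Step $1$.} Let $\gamma_r$ be the centred Gaussian density with covariance $r^2I$. Let $\chi:\R^d\to[0,1]$ be Lipschitz with compact support. Suppose that $\sigma\sigma^\top(\cdot,m)\ge cI$ on $[t-\delta,t]\times\operatorname{supp}\chi$, where $c>0$ and $0<\delta\le1\wedge(t-s)$. We claim that $\mu\coloneqq\chi\,p^m_{s,t}(x,\cdot)$ has a density, and that
\begin{equation}\label{eq:besov}
\|\mu-\mu*\gamma_r\|\le C(1+|x|)r^{1/3}\qquad\text{for }r\le\delta^{3/4}.
\end{equation}
Here $C$ depends only on $c$, $\chi$, $L$, $T$, the dimensions and a bound on $[m]_T$.

Start $X$ from $(s,x)$. Put $\e\coloneqq r^{4/3}$ and $\tilde X\coloneqq X_{t-\e}+\int_{t-\e}^t\sigma(u,X_{t-\e},m)\dd W_u$. Standard estimates give
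\[
\E|X_t-X_{t-\e}|\le C(1+|x|)\sqrt\e,\qquad\E|X_t-\tilde X|\le C(1+|x|)\e.
\]
Let $\kappa\coloneqq\gamma_r-\gamma_{r/2}$. In $\mu*\kappa=\E[\chi(X_t)\kappa(\cdot-X_t)]$, replace $\chi(X_t)$ by $\chi(X_{t-\e})$, and then $\kappa(\cdot-X_t)$ by $\kappa(\cdot-\tilde X)$. As $\|\kappa\|_{L^1}\le2$ and $\|\nabla\kappa\|_{L^1}\le C/r$, the error in $L^1$ is at most $C(1+|x|)(\sqrt\e+\e/r)$.

Given $X_{t-\e}\in\operatorname{supp}\chi$, the variable $\tilde X$ has a Gaussian density $g$ with covariance at least $c\e I$. Since $\int\kappa=0$,
\[
\|g*\kappa\|_{L^1}\le\|\nabla g\|_{L^1}\int|y||\kappa(y)|\dd y\le Cr/\sqrt\e.
\]
Altogether $\|\mu*\gamma_r-\mu*\gamma_{r/2}\|\le C(1+|x|)r^{1/3}$. Summing over the radii $2^{-j}r$ shows that $\mu*\gamma_{2^{-j}r}$ converges in $L^1$, necessarily to $\mu$, and proves \eqref{eq:besov}.

\medskip
\textbf{Step $2$.} For $t\in(0,t_*)$, let $O_t$ be the open set on which $\sigma\sigma^\top(t,\cdot,m)$ is invertible. By continuity of $\sigma$, Step $1$ applies to every $\chi$ supported in $O_t$. By (E), $p^m_{s,t}(X_s,O_t)=1$ a.s., so $p^m_{s,t}(X_s,\cdot)$ a.s. has a density. For $s<u<t$, the pair $(X_u,X_t)$ therefore has a density given $X_s$, and $X_u$ has a density given $(X_s,X_t)$. This proves $(i)$.

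For $(ii)$, fix $\eta>0$ and choose $\chi$ supported in $O_t$ with $\E^{\Q^m}[1-\chi(X_t)]<\eta$. For large $n$ we have $\|\mu_n-\chi\mu_n\|<\eta$, and Step $1$ applies to $(m_n,t_n)$ with $c$ and $\delta$ independent of $n$. Integrating \eqref{eq:besov} against $\zeta_n$ gives, for small $r$,
\[
\limsup_{n\to\infty}\|\mu_n-\mu_n*\gamma_r\|\le2\eta+C_\eta r^{1/3}.
\]
For fixed $r$, $\mu_n*\gamma_r$ converges in $L^1$ by Scheffé's lemma. Letting $r\to0$ and then $\eta\to0$ shows that $(\mu_n)$ is Cauchy in total variation.
\end{proof}

\subsection{Encoding a path in a smooth integral}

The following construction is in the spirit of Whitney's example \cite{Whitney}. Let $W$ be a real Brownian motion started at $0$. Let $(u_j,c_j)_{j\ge1}$ enumerate the pairs of rationals in $(0,1)\times\R$, and put $\xi_j\coloneqq\1_{\{W_{u_j}>c_j\}}$. These variables generate $\cF^W_1$.

\begin{lemma}\label{lem:code}
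Let $\eta>0$. There are an event $E$ of probability at least $1-\eta$ and smooth functions $f^n:\R^2\to[0,1]$, $1\le n\le\infty$, with bounded derivatives of all orders, such that

$(i)$ $f^n(t,\cdot)=0$ for $t\notin(0,1)$ and, if $n<\infty$, also for $t$ near $0$;

$(ii)$ on $E$, $(\xi_j)_{j\le n}$ is a Borel function of $\int_0^1f^n(t,W_t)\dd t$.

If $\eta=1/4$, no event of $\cF^W_1$ with probability $1/2$ is independent of $Y\coloneqq\int_0^1f^\infty(t,W_t)\dd t$.
\end{lemma}
\begin{proof}
Choose a smooth probability density $a_j$ compactly supported in $(0,1)$, and a smooth $h_j:\R\to[0,1]$ equal to $0$ on $(-\infty,c_j]$ and to $1$ on $[c_j+\delta_j,\infty)$. The path $W$ is continuous and $W_{u_j}\ne c_j$ a.s. So, if $\delta_j$ is small and $a_j$ is supported close enough to $u_j$, the equality $\int a_j(t)h_j(W_t)\dd t=\xi_j$ holds with probability at least $1-2^{-j}\eta$. Let $E$ be the event that it holds for all $j$.

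Choose $\e_j>0$ with $\e_{j+1}\le\e_j/3$ and $\e_j\|a_j\otimes h_j\|_{C^j}\le2^{-j}$, and let $f^n(t,x)\coloneqq\sum_{j\le n}\e_ja_j(t)h_j(x)$. On $E$, the integral in $(ii)$ equals $\sum_{j\le n}\e_j\xi_j$. This sum determines $(\xi_j)_{j\le n}$, because $\sum_{i>j}\e_i<\e_j$.

Finally, let $\eta=1/4$ and $A\in\cF^W_1$. By $(ii)$, there is $A'\in\sigma(Y)$ that agrees with $A$ a.s. on $E$, so $A\triangle A'$ has probability at most $1/4$. If $A$ had probability $1/2$ and were independent of $Y$, that probability would be $1/2$.
\end{proof}

\end{document}
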